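\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[text={5.8in,9.1in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Planar Real Algebraic Open Books on the 3-sphere via the Jacobian Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A contact structure on the 3-sphere is called real algebraic if it is supported by the Milnor open book of a polynomial map from $\R^4$ to $\R^2$ with an isolated critical point. We give a short proof of the theorem of Karadereli and \"Ozt\"urk that the overtwisted structures with positive $d_3$ invariant are real algebraic, through maps $f\bar g$ with planar pages. The proof reads both the genus of the page and $d_3$ from the Jacobian determinant of $f$ and $g$. It needs no computer and leaves no exceptional values.
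\end{abstract}
\maketitle

\section{Introduction}

The Milnor open book of a complex plane curve singularity always supports the tight contact structure on $S^3$; compare \cite{CNP}. Real singularities are more flexible. A polynomial map $h:(\R^4,0)\to(\R^2,0)$ with an isolated critical point at $0$ also determines an open book on $S^3$ \cite{M}, and the supported contact structure may be overtwisted. Such open books and contact structures are called \emph{real algebraic}. A large supply comes from the maps $h=f\bar g$ with $f,g$ complex polynomials in two variables, studied by Pichon \cite{P} and by Pichon and Seade \cite{PS}.

The overtwisted structures on $S^3$ are classified by the invariant $d_3\in\mathbb Z+\frac12$. Each of them has a planar open book \cite{Et}, and each value of $d_3$ is taken by a real algebraic open book \cite{In}. Karadereli and \"Ozt\"urk obtained both properties at once, using maps $f\bar g$, whenever $d_3>0$ and
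\[
d_3+\tfrac12\notin\{4,11,17,19,47,61,79,95,109\}
\]
\cite[Theorem~1.1]{KO1}. The journal version \cite{KO2} has thirteen exceptions. The proof in \cite{KO1} splices Seifert links, finds their monodromies and computes $d_3$ from eight families of intersection matrices. A case analysis and a computer search then determine which values occur. We give a short proof of the theorem, with no exceptions.

\begin{theorem}\label{main}
Every overtwisted contact structure on $S^3$ with $d_3>0$ is real algebraic.

It is supported by the Milnor open book of a map $f\bar g$, where $f$ and $g$ are polynomials in the complex coordinates $x=t_1+it_2$, $y=t_3-it_4$ of $\R^4$. The pages are planar and have at most seven boundary components.
\end{theorem}

The coordinates $x,y$ reverse the orientation of $\R^4$. The statement in \cite{KO1} does not name an orientation, but the values of $d_3$ computed there belong to this one (see Example~\ref{ex:KO}). The choice is in fact forced, as the next result shows. It is not used in the proof of Theorem~\ref{main}.

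\begin{theorem}\label{complex}
Orient $S^3$ as the boundary of a ball in $\C^2$. If $f(0)=g(0)=0$ and $f\bar g$ has an isolated critical point at $0$, then its Milnor open book supports a contact structure with $d_3\le\frac12$. Every overtwisted structure with $d_3\le\frac12$ arises in this way, with planar pages.
\end{theorem}

By the two theorems, every overtwisted structure on $S^3$ has a planar real algebraic open book with at most seven binding components. This answers \cite[Question~1.2]{KO1} and suggests the following.

\begin{question}
Can the bound seven be lowered?
\end{question}

Two things shorten the proof. First, the Euler characteristic of the page and the invariant $d_3$ are both given by intersection numbers of $f$, $g$ and their Jacobian determinant. Second, we use two families of pairs $(f,g)$ along which $d_3$ grows \emph{linearly}, one for each parity. Only five small values then remain, and each has an explicit example.

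Several ingredients are due to others. Computing the homotopy class of an open book as an intersection number is Rudolph's method \cite[Section~3]{R1}; for computations on graph links see \cite{NR}. The criterion in Lemma~\ref{crit} is that of \cite{P,PS}, and we include its short proof. Lemma~\ref{euler} is a counterpart of the Euler characteristic formula of \cite{EN}. The links in the first five rows of Table~\ref{tab} are among the Seifert links used in \cite{KO1}.

In Section~\ref{sec:recall} we recall the general facts that we use. Section~\ref{sec:jac} derives the two formulas, and Section~\ref{sec:proof} applies them to prove Theorem~\ref{main}. The proof of Theorem~\ref{complex} is in Appendix~\ref{sec:app}.

\section{Milnor open books and their contact structures}\label{sec:recall}

From now on $\C^2$ carries its complex orientation. Let $h:(\C^2,0)\to(\C,0)$ be a real polynomial map with an isolated critical point at $0$, and let $B$ be a small closed ball about $0$. The link $h^{-1}(0)\cap\partial B$ is the binding of the Milnor open book, whose page is connected and diffeomorphic to
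\[
F=h^{-1}(t)\cap B,\qquad t\neq0\text{ small}
\]
\cite[Section~11]{M}. For $h=f\bar g$ the open book is given by $h/|h|$ \cite[Theorem~5.1]{P}.

We write $\xi_h$ for the positive contact structure that this open book supports on $\partial B$, and $\xi_h^*$ for the one it supports on $\partial B$ with the opposite orientation. Thus Theorem~\ref{main} concerns $\xi^*_h$, and Theorem~\ref{complex} concerns $\xi_h$.

The only tight structure on $S^3$ is the standard one, which has $d_3=-\frac12$ \cite{El2}. Two overtwisted structures on $S^3$ with the same $d_3$ are isotopic \cite{El1,Go}. So a contact structure with $d_3>0$ is overtwisted and is determined by $d_3$.

The 2-form $\omega=\frac i2\,dh\wedge d\bar h$ vanishes exactly at the critical points of $h$. Since $\omega\wedge\omega=0$, its self-dual part $\omega^+$ has the same zeros. Hence $\omega^+$ defines a map $\partial B\to\R^3\setminus0$. The Hopf invariant of this map, with its sign normalized by $\lambda(x\bar y)=1$, is Rudolph's \emph{enhancement} $\lambda(h)$.

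\begin{theorem}[\cite{R1,R2,GG}]\label{rudolph}
For every such $h$,
\[
d_3(\xi_h)+\tfrac12=\lambda(h),\qquad d_3(\xi_h^*)+\tfrac12=b_1(F)-\lambda(h).
\]
\end{theorem}

The first equality is the identification of $\lambda$ with the homotopy class of the supported plane field, normalized by the disk ($d_3=-\frac12$) and the negative Hopf band ($d_3=\frac12$). The second follows from the first, because the enhancements of a fibered link and of its mirror image add up to $b_1(F)$. These facts are collected in \cite[Section~3]{R2}; see also \cite[Corollary~2.6 and Proposition~3.7]{R1} and the proof of \cite[Corollary~5]{GG}.

\section{Calculation of the 3-dimensional invariant from the Jacobian curve}\label{sec:jac}

Let $f,g$ be complex polynomials vanishing at $0$, and put
\[
h=f\bar g,\qquad J=f_xg_y-f_yg_x .
\]
All curves are germs at $0$. A dot denotes the intersection number at $0$, extended bilinearly to formal differences of curves.

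Suppose that the germ $fg$ is reduced. Then $J$ has no zeros on $\{fg=0\}\setminus0$. Indeed, on a punctured branch of $f$ the form $df$ is nonzero and kills the tangent line, while $dg$ does not kill it; the same holds with $f$ and $g$ exchanged. So every branch $\gamma$ of $J$ has finite intersection numbers
\[
a_\gamma=\gamma\cdot f,\qquad b_\gamma=\gamma\cdot g .
\]
These are the orders of $f$ and $g$ along an injective parametrization $\gamma(\tau)$.

We call $(f,g)$ \emph{admissible} if $fg$ is reduced and $a_\gamma\ne b_\gamma$ for every branch $\gamma$ of $J$. In that case we factor the germ $J$ as $J_+J_-$, where $J_+$ collects the branches with $a_\gamma>b_\gamma$ and $J_-$ those with $a_\gamma<b_\gamma$.

From $dh=\bar g\,df+f\,d\bar g$ we get
\[
dh\wedge d\bar h=|g|^2df\wedge d\bar f-|f|^2dg\wedge d\bar g+2i\operatorname{Im}\bigl(\bar f\bar gJ\,dx\wedge dy\bigr).
\]
The self-dual forms are spanned by the K\"ahler form and the real and imaginary parts of $dx\wedge dy$. Therefore, in suitable linear coordinates $\R\times\C$ on this space,
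\begin{equation}\label{sd}
\omega^+=(s,\ \bar f\bar gJ),\qquad\text{where }s=|g|^2|df|^2-|f|^2|dg|^2 .
\end{equation}

\begin{lemma}\label{crit}
The map $h$ has an isolated critical point at $0$ if and only if $(f,g)$ is admissible. In that case, on $B\setminus0$, we have $s>0$ along $fJ_+=0$ and $s<0$ along $gJ_-=0$.
\end{lemma}

\begin{proof}
The form $dh$ vanishes along any multiple branch of $fg$, so we may assume that $fg$ is reduced. Then, away from $0$, we have $s>0$ on $f=0$ and $s<0$ on $g=0$.

Along a branch $\gamma$ of $J$ the differentials are proportional, say $df/f=\kappa(\tau)\,dg/g$. Evaluating on $\gamma'(\tau)$ shows that $\kappa$ is holomorphic with $\kappa(0)=a_\gamma/b_\gamma$. Along $\gamma$ we have
\[
s=|f|^2|dg|^2(|\kappa|^2-1).
\]
If $a_\gamma\neq b_\gamma$, then $s$ has the sign of $a_\gamma-b_\gamma$ for small $\tau\ne0$. If $a_\gamma=b_\gamma$, then $\kappa$ is constant or open, so $s$ has zeros on $\gamma\setminus0$ arbitrarily near $0$. By \eqref{sd} the critical points of $h$ are the zeros of $s$ on $fgJ=0$, and the lemma follows.
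\end{proof}

\begin{lemma}\label{enh}
If $(f,g)$ is admissible, then $\lambda(h)=(J_+-f)\cdot(J_--g)$.
\end{lemma}

\begin{proof}
Put $P=\bar fJ_+$ and $Q=\bar gJ_-$, so that $\omega^+=(s,PQ)$. On $\partial B$ we have $s>0$ where $P=0$ and $s<0$ where $Q=0$. Hence $P$ and $Q$ have no common zero there, and the linear homotopy from $(s,PQ)$ to
\[
(|Q|^2-|P|^2,\ 2PQ)
\]
avoids $0$. This last map is $(P,Q):\partial B\to\C^2\setminus0$ followed by a Hopf map. So $\lambda(h)=\pm\deg(P,Q)$, with a sign independent of $f$ and $g$. The sign is $+$, because for $h=x\bar y$ the map $(P,Q)=(\bar x,\bar y)$ has degree $1$.

The degree of a pair is additive under products in either entry. It changes sign when one entry is conjugated, and it equals the intersection number when both entries are holomorphic. Thus $\deg(P,Q)=J_+\cdot J_--J_+\cdot g-f\cdot J_-+f\cdot g$.
\end{proof}

\begin{lemma}\label{euler}
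If $(f,g)$ is admissible, then $\chi(F)=-\sum_\gamma|a_\gamma-b_\gamma|$, where the sum runs over the branches of $J$, counted with multiplicity.
\end{lemma}

\begin{proof}
We apply the Poincar\'e--Hopf theorem to the gradient of $|g|$ on $F$. On a branch of $f$ the gradient of $|g|$ points out of $B$, and on a branch of $g$ so does the gradient of $|f|$. Near $\partial B$ the surface $F$ is $C^1$-close to $\{fg=0\}$, and $|g|=|t|/|f|$ on $F$. So the gradient of $|g|$ on $F$ is transverse to every boundary circle, and $\chi(F)$ is the sum of the indices of its zeros.

Where $J\neq0$, the functions $f,g$ are local coordinates on $\C^2$. Then $g$ is a local coordinate on $F$, and the gradient does not vanish.

Now take a point of $F$ on a branch $\gamma$ of multiplicity $k$ in $J$. Choose holomorphic coordinates $(z,v)$ near it, with $v=g$ and $\gamma=\{z=0\}$. Then $\partial f/\partial z$ vanishes to order $k$ along $\gamma$. After multiplying $z$ by a unit we have $f=\varphi(v)+z^{k+1}$, and $F$ is given by
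\[
z^{k+1}=t/\bar v-\varphi(v).
\]
At our point, $s\neq0$ means $|\varphi'(v)|\neq|\varphi(v)/v|=|t/\bar v^2|$. So the right side is a local diffeomorphism in $v$. Therefore $z$ is a coordinate on $F$, and $g|_F$ is $z^{k+1}$ followed by a local diffeomorphism. The gradient of $|g|$ thus has an isolated zero of index $-k$.

It remains to count $F\cap\gamma$. We have $h(\gamma(\tau))=c\,\tau^{a_\gamma}\bar\tau^{b_\gamma}(1+O(|\tau|))$ with $c\ne0$. This map has local degree $a_\gamma-b_\gamma$. For $\tau\neq0$ its real Jacobian determinant has the sign of $|\kappa|^2-1$, which is constant. So it takes the value $t$ exactly $|a_\gamma-b_\gamma|$ times.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We use the pairs in Table~\ref{tab}. There $q\ge1$ is an integer, and $r$ is the number of branches of $fg$, hence the number of boundary components of $F$. We first verify the columns $r$, $(a_\gamma,b_\gamma)$ and $f\cdot g$. The number $f\cdot g$ is always found by substituting the evident branches of $g$ into $f$.

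\begin{table}[h]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||l|l|c|l|c|c|}
\hline
$d$ & $f$ & $g$ & $r$ & $(a_\gamma,b_\gamma)$ & $f\cdot g$ & $\lambda$\\
\hline\hline
$1$ & $y^2-x^2$ & $x$ & $3$ & $(2,1)$ & $2$ & $1$\\
$2$ & $y^2-x^3$ & $xy$ & $3$ & $(6,5)$ & $5$ & $0$\\
$3$ & $y^2-x^4$ & $xy$ & $4$ & $2\times(4,3)$ & $6$ & $0$\\
$7$ & $y(y^2+x^3)$ & $x(y^2-x^3)$ & $4$ & $2\times(9,8)$ & $12$ & $-4$\\
$2q+2$ & $x(y^2+x^{2q})$ & $y^2-x^{2q}$ & $5$ & $3\times(2q+1,2q)$ & $4q+2$ & $2-2q$\\
\hline
$2q+7$ & $y^4+x^2y^2+x^{2q+2}$ & $x(y^2-x^{2q})$ & $7$ & $2\times(4,3)$, & $4q+8$ & $-1-2q$\\
 & & & & $3\times(2q+2,2q+1)$ & & \\
\hline
$5$ & $y(x^3-y^3)$ & $x(y^2-x^6)$ & $7$ & $3\times(4,3)$, $2\times(6,7)$ & $16$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{Pairs with planar pages and $d_3(\xi_h^*)+\frac12=d$. An entry $n\times(a,b)$ stands for $n$ branches of $J$.}
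\label{tab}
\end{table}

\subsection{Overtwisted structures via weighted homogeneous pairs}
In the first five rows $fg$ is visibly reduced, with $r$ branches. The polynomials $f$ and $g$ are weighted homogeneous for the weights $(1,1)$, $(2,3)$, $(1,2)$, $(2,3)$ and $(1,q)$ respectively. The Jacobians are
\[
-2y,\quad -2y^2-3x^3,\quad -2y^2-4x^4,\quad -3y^4+17x^3y^2+4x^6,\quad 2y\bigl(y^2+(4q+1)x^{2q}\bigr).
\]
They have $1,1,2,2$ and $3$ branches. Each branch is the closure of a free orbit of the weighted $\C^*$-action, so $a_\gamma$ and $b_\gamma$ are the weighted degrees of $f$ and $g$.

\subsection{Overtwisted structures with $d=2q+7$}
Here
\[
J=2y\bigl(-2y^4+x^2y^2+(4q+2)x^{2q}y^2+(4q+3)x^{2q+2}\bigr).
\]
For $q=1$ everything is homogeneous. Then $fg$ consists of seven distinct lines and $J$ of five lines, each with $(a_\gamma,b_\gamma)=(4,3)$.

For $q\ge2$ we read the branches from the Newton polygons. Those of $f$ are $y\sim\pm ix$ and $y\sim\pm ix^q$, so $fg$ is reduced and $r=7$. Those of $J$ are the following.
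\begin{itemize}
\item Two branches $y\sim cx$ with $2c^2=1$. On them $f\sim\frac34x^4$ and $g\sim\frac12x^3$.
\item Three branches $y=cx^q+\cdots$ with $c=0$ or $c^2=-(4q+3)$. On them $f\sim(c^2+1)x^{2q+2}$ and $g\sim(c^2-1)x^{2q+1}$.
\end{itemize}

\subsection{The overtwisted structure with $d=5$}
Here $fg$ has seven distinct smooth branches, and
\[
J=4y^5+5x^3y^2+7x^9-28x^6y^3 .
\]
The Newton polygon gives the branches of $J$.
\begin{itemize}
\item Three branches $y\sim cx$ with $4c^3=-5$. On them $f\sim c(1-c^3)x^4$ and $g\sim c^2x^3$. They form $J_+$.
\item Two branches $y\sim cx^3$ with $5c^2=-7$. On them $f\sim cx^6$ and $g\sim(c^2-1)x^7$. They form $J_-$.
\end{itemize}
Each branch of $J_+$ is transverse to each branch of $J_-$, so $J_+\cdot J_-=6$.

\subsection{Proof of the main theorem}
In every row of Table~\ref{tab}, the curve $J$ has $r-2$ branches, and $|a_\gamma-b_\gamma|=1$ for each of them. By Lemma~\ref{crit}, $h=f\bar g$ has an isolated critical point. By Lemma~\ref{euler}, $\chi(F)=2-r$. So $F$ is a sphere with $r\le7$ holes, and $b_1(F)=r-1$.

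In all rows but the last, $J_-$ is a unit and Lemma~\ref{enh} reads $\lambda=f\cdot g-\sum_\gamma b_\gamma$. In the last row it gives $\lambda=6-9-12+16=1$. This yields the column $\lambda$. Theorem~\ref{rudolph} now gives, in every row,
\[
d_3(\xi_h^*)+\tfrac12=r-1-\lambda=d .
\]
The numbers $1,2,3,5,7$, $2q+2$ and $2q+7$ with $q\geq1$ are all the positive integers. A contact structure on $S^3$ with $d_3>0$ is overtwisted and is determined by $d_3$. So the structures $\xi_h^*$ are all the overtwisted structures with $d_3>0$. \qed

\begin{remark}
The table has an independent check. If $J_-$ is a unit, the lemmas give $d=1+J\cdot f-f\cdot g$. By the L\^e--Greuel formula this is the Milnor number of $f$. In the first six rows $f$ has type $A_1$, $A_2$, $A_3$, $E_7$, $D_{2q+2}$ and $T_{2,4,2q+2}$, and these do have Milnor number $d$.
\end{remark}

\appendix
\section{The complex orientation}\label{sec:app}

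We first compare our orientation with that of \cite{KO1}, and then prove Theorem~\ref{complex}.

\begin{example}\label{ex:KO}
The link of type (I) in \cite{KO1} with $p=2$ and $u=1$ is given by $f=y(y+\eta x^2)$ and $g=x(y+\eta^2x^2)$, where $\eta$ is a primitive cube root of unity. The value assigned to it in \cite[Section~5.1]{KO1} is $d_3=\frac52$. Here $f\cdot g=6$, and $J$ has two branches with $(a_\gamma,b_\gamma)=(4,3)$. So $\lambda=0$ and $b_1(F)=3$. Thus $d_3(\xi_h^*)=\frac52$, whereas $d_3(\xi_h)=-\frac12$.
\end{example}

\subsection{The upper bound}
By Theorem~\ref{rudolph} and Lemma~\ref{crit}, we must show that $\lambda(h)\le1$ for every admissible pair.

Let $\pi:X\to B$ be a nonempty sequence of blow-ups over $0$ after which the total transform of $fgJ=0$ has normal crossings. Let $E$ be the reduced exceptional divisor, let tildes denote strict transforms, and put $D=E+\tilde f+\tilde g$. The form $\Omega=\pi^*(df/f\wedge dg/g)$ has logarithmic poles along $D$. So $\dv\Omega=W-D$, where $W$ is effective and $W-\tilde J$ is supported on $E$.

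For a component $C$ of $D$ put $\nu(C)=\ord_Cf/\ord_Cg$. This is $\infty$ on $\tilde f$, zero on $\tilde g$, and finite and positive on $E$. For a branch $\gamma$ of $J$ put $\nu(\tilde\gamma)=a_\gamma/b_\gamma$, which equals $\nu$ of the exceptional curve that $\tilde\gamma$ meets. At a crossing of components $C=\{u=0\}$ and $C'=\{v=0\}$ of $D$, the value of the coefficient of $du\wedge dv/(uv)$ in $\Omega$ is
\[
\ord_Cf\,\ord_{C'}g-\ord_{C'}f\,\ord_Cg .
\]
So $W$ passes through the crossing only if $\nu(C)=\nu(C')$. It follows that $W$ misses $\tilde f$ and $\tilde g$, and that $\nu$ is constant on each connected component of $W$.

Write $W=W_++W_-$, where $W_+$ consists of the connected components with $\nu>1$. Put $Z_+=W_+-\tilde f$ and $Z_-=W_--\tilde g$. These divisors have disjoint supports, and
\[
\pi_*Z_+=J_+-f,\qquad \pi_*Z_-=J_--g,\qquad Z_++Z_-=\dv\Omega+E .
\]
Let $e_i$ be the total transform of the exceptional curve of the $i$-th blow-up, so that $e_i\cdot e_j=-\delta_{ij}$. Then $\pi^*\pi_*Z_+=Z_++\sum_i(Z_+\cdot e_i)e_i$. Lemma~\ref{enh} and the projection formula give
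\[
\lambda(h)=\sum_i(Z_+\cdot e_i)(Z_-\cdot e_i).
\]
Since $\dv\Omega$ is a canonical divisor, $\dv\Omega\cdot e_i=-1$. Also $E\cdot e_i=n_i-1$, where $n_i$ is the number of earlier exceptional curves through the $i$-th center. Hence
\[
Z_+\cdot e_i+Z_-\cdot e_i=n_i-2 .
\]
We have $n_1=0$, and $n_i\in\{1,2\}$ for $i>1$. Two integers with sum $-2$ have product at most $1$, and two integers with sum $-1$ or $0$ have product at most $0$. Therefore $\lambda(h)\le1$.

\subsection{The values that occur}
The last column of Table~\ref{tab} contains every integer $\lambda\le1$ except $-1$. For that value take $f=y(x^2-y^2)$ and $g=y^2-x^3$. Then $r=4$, $f\cdot g=7$ and
\[
J=x(4y^2+3x^3-9xy^2).
\]
The two branches of $J$ have $(a_\gamma,b_\gamma)=(3,2)$ and $(7,6)$. So $\chi(F)=2-r$, the page is planar, and $\lambda=7-8=-1$.

When $\lambda\neq0$ the structure $\xi_h$ has $d_3\ne-\frac12$, so it is overtwisted. For $\lambda=0$ take the fifth row of the table with $q=1$. Its binding consists of five fibers of the complex Hopf fibration, two of them with reversed orientation. By Ishikawa's theorem \cite{Is}, a fibered link made of such fibers, not all oriented alike, supports an overtwisted structure. This completes the proof of Theorem~\ref{complex}. \qed

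\end{document}
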